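\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\sd}{\mathsf d}
\newcommand{\bd}{\bar{\mathsf d}}
\newcommand{\sn}{\mathsf n}
\newcommand{\step}[1]{\par\medskip\noindent{\bf (#1)}}

\begin{document}

\title{On hollow bubble clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 49Q10, 53A10; Secondary: 49Q20, 52A40, 52C25}
\keywords{Soap bubble cluster, local minimizer, negative pressure, empty chamber,
Ostwald ripening, infinitesimal rigidity}

\begin{abstract}
We study soap bubble clusters in the plane and in space which have least perimeter
among all $L_1$-close clusters with the same volumes.
We prove that such a cluster can contain bubbles whose pressure is lower than the outside pressure.
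It can also trap any number of empty chambers, and one of its bubbles can have any number of components.
In the last two cases the perimeter grows quadratically away from the congruent copies of the cluster.
The examples are derived from a ring of $14$ disks and from a shell of $44$ balls.
Their stability is reduced to the infinitesimal rigidity of a bar framework.
\end{abstract}
\maketitle

\section{Introduction}
A soap bubble cluster encloses and separates given volumes of air by films of small total area.
Its equilibrium rules go back to Plateau, and its variational theory to Almgren~\cite{Alm76}.

A {\em cluster} in $\R^n$ is a family $E=(E_1,\dots,E_N)$ of disjoint sets of finite volume and finite perimeter,
called {\em bubbles}. Bubbles need not be connected. The complement of their union is the {\em exterior},
and a bounded component of the exterior is an {\em empty chamber}.
We call $E$ connected if the closure of $\bigcup E_\alpha$ is connected. We set
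$$
P(E)=\frac12\Big(\sum_\alpha P(E_\alpha)+P\big(\textstyle\bigcup_\alpha E_\alpha\big)\Big),\qquad
\sd(E,E')=\displaystyle\sum_\alpha|E_\alpha\triangle E'_\alpha|,
$$
and we let $\bd(E,E')$ be the minimum of $\sd(E,TE')$ over all rigid motions $T$.

A cluster is a {\em minimizer} if it has least perimeter among all clusters with the same volumes.
It is a {\em local minimizer} if there are $\delta>0$ and $c\ge0$ such that
\begin{equation}\label{locmin}
P(E')\ge P(E)+c\,\bd(E',E)^2
\end{equation}
whenever $\bd(E',E)\le\delta$ and $|E'_\alpha|=|E_\alpha|$ for all $\alpha$.
It is {\em strict} if $c>0$ is possible. The competitors in \eqref{locmin} may have any topology.
For $n=2,3$, local minimizers obey Plateau's laws~\cite{Tay76}.
The Lagrange multiplier $\pi_\alpha$ of the constraint on $|E_\alpha|$ is the {\em pressure} of $E_\alpha$.
The exterior has pressure $0$, and the sum of the principal curvatures of a film is the pressure difference across it.

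Three properties are commonly expected of minimizers: the bubbles are connected,
there are no empty chambers, and the pressures are positive.
In simple situations each of them has a local explanation.
Two balls which share their air are unstable, since the larger one swallows the smaller one; this is Ostwald ripening.
A round chamber whose volume is not prescribed shrinks, and it does so all the more if its pressure is negative.
The question is whether stability enforces these properties in general.
The following theorem shows that it enforces none of them.

\begin{theorem}\label{main}
Let $n\in\{2,3\}$ and $m\ge1$. Set $N=12m+2$ if $n=2$, and $N=41m+3$ if $n=3$.
Then $\R^n$ contains connected clusters of each of the following kinds.
\begin{enumerate}
\item[{\bf (a)}] A strict local minimizer with $N$ connected bubbles and exactly $m$ empty chambers.
\vspace{1mm}
\item[{\bf (b)}] A strict local minimizer with $N$ bubbles, positive pressures and no empty chambers,
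in which one bubble has $m+1$ components.
\vspace{1mm}
\item[{\bf (c)}] For each sufficiently small $t>0$, a local minimizer with $N+m$ connected bubbles
and no empty chambers, in which $m$ bubbles have the pressure $-t$.
\end{enumerate}
\end{theorem}
\noindent
In particular, a stable cluster of $45$ bubbles in $\R^3$, or of $15$ bubbles in $\R^2$, can have a negative pressure.
Theorems~\ref{thm:local} and~\ref{thm:pressure} contain further information.
We do not claim that these clusters are minimizers, and the three questions remain open for minimizers.

\medskip
Connectedness of the bubbles of a minimizer was conjectured by Heppes \cite[Problem~5]{SuMo96};
for the question of empty chambers see \cite[Chapter~13]{Mor16}.
Milman and Neeman~\cite{MiNe25} settled both for $N\le n$.
The recent preprints \cite{Pre26a,Pre26b} identify the minimizers for all $N\le n+1$ with the standard bubbles.
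For two bubbles in the plane, stability alone forces the standard shape, by a theorem of
Morgan and Wichiramala~\cite{MoWi02}.

The earlier work closest to Theorem~\ref{main} is planar.
Garza-Hume and Padilla~\cite{GaPa07} constructed locally minimizing planar clusters with a cavity,
and they gave numerical evidence that these minima are not isolated.
Morgan~\cite{Mor16b} discusses necklaces of equal bubbles around a chamber of pressure zero.
They can be deformed at constant perimeter, and they become unstable when the pressure of the chamber is made negative.
Thus planar cavities are known in degenerate form.
We are not aware of an earlier local minimizer with a negative pressure,
of a strict one with an empty chamber or a disconnected bubble, or of one in $\R^3$ with an empty chamber.

In $\R^3$, Delbary~\cite{Del25} found clusters with toroidal bubbles which are stable numerically.
Milman and Xu~\cite{MiXu25} proved that the second variation is nonnegative for regular M\"obius images
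of flat Voronoi partitions of the sphere.
The cells of such partitions are connected, so their theorem does not apply to our examples.

Our clusters in (a) and (b) are spherical Voronoi clusters in the sense of \cite{MiNe25}; see also Moukarzel~\cite{Mou97}.
We attach a convex body to each film and add up linearized Wulff inequalities for these bodies.
This shows that the second variation is nonnegative and that its null vectors give infinitesimal motions of a bar framework.
For a necklace this framework is a flexible polygon, whereas for our examples it is rigid.
The passage to local minimality follows the penalization method of \cite{AFM13,CiLe12}
and uses the convergence theorems of Cicalese, Leonardi and Maggi \cite{CLM16,LeMa17}.

Throughout, $n\in\{2,3\}$, and $|M|$ denotes the measure of a set $M$ in its own dimension.
Integrals over finite sets are sums. A Killing field is the velocity field of a rigid motion.

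\section{Voronoi families}
In this section we describe a class of equilibria by finitely many quadratic functions.
Let $I$ be a finite set of labels with $0\in I$, and let
$$
\varphi_i(x)=\tfrac12p_i|x|^2-e_i\cdot x+\gamma_i,\quad i\in I,\qquad \varphi_0=0 .
$$
We extend $\varphi_i$ to the half-space $\R^n\times[0,\infty)$ by $\varphi_i(x,y)=\varphi_i(x)+p_iy^2/2$.
A label $i$ is {\em active} at a point if $\varphi_i=\min_j\varphi_j$ there. It is active at $\infty$ if $p_i=\min_jp_j$.
The {\em cell} $\Omega_i\subset\R^n$ is the set where $i$ alone is active. All cells will be nonempty. On $\R^n$ we put
$$
g_{ij}=\varphi_i-\varphi_j,\quad X_{ij}=\nabla g_{ij},\quad \kappa_{ij}=p_i-p_j,\quad
\sigma_{ij}^2=|X_{ij}|^2-2\kappa_{ij}g_{ij}.
$$
The last quantity is constant. We say that $i$ and $j$ are {\em linked} if it equals $1$.
We call $(\varphi_i)$ a {\em Plateau family} if any two labels which are active at the same point of $\R^n\cup\{\infty\}$ are linked.

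Isometries, the dilations $\varphi\mapsto r\varphi(x/r)$, and the inversion $\varphi\mapsto|x|^2\varphi(x/|x|^2)$
preserve $\sigma_{ij}^2$. They carry the set of active labels at a point to the image point, also in the half-space and at $\infty$.
Hence M\"obius transformations act on Plateau families.

Consider a Plateau family. At each point of $\R^n$ the gradients of the active functions are the vertices of a regular simplex
of edge length $1$. Their differences $g_{ij}$ are therefore linear functions in suitable local coordinates,
and the cells meet according to Plateau's laws.
The subsets of $\R^n$ where $i,j$, respectively $i,j,k$, are all active are denoted by $F_{ij}$ and $J_{ijk}$.
If nonempty, they are called {\em faces} and {\em junctions}. They may be disconnected.
A point with $n+1$ active labels is a {\em corner}.
On $F_{ij}$, the vector $X_{ij}$ is the outer unit normal of $\Omega_i$.

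A triple $i,j,k$ is {\em good} if $F_{ij},F_{jk},F_{ki}$ are nonempty and if $i,j,k$ are exactly the active labels
at some point $(x,y)$ with $y>0$. By the implicit function theorem, each triple with $J_{ijk}\ne\emptyset$ is good.

Suppose now that the $p_i$ are pairwise distinct. The cell with the least $p_i$ is then a neighborhood of $\infty$,
and the other cells form a cluster $\Omega$. Its boundary $\Sigma=\bigcup F_{ij}$ is compact.
We have $X_{ij}=\kappa_{ij}(x-o_{ij})$, and $F_{ij}$ lies on the sphere with center $o_{ij}$ and radius $1/|\kappa_{ij}|$.
Thus $\Omega$ is an equilibrium with the pressures
\begin{equation}\label{pressure}
\pi_i=(n-1)\big(p_i-\min_jp_j\big).
\end{equation}
The functions
\begin{equation}\label{L}
L_{ijk}=\kappa_{ij}\varphi_k+\kappa_{jk}\varphi_i+\kappa_{ki}\varphi_j=\kappa_{ij}g_{ki}-\kappa_{ki}g_{ij}
\end{equation}
are affine and alternating in $i,j,k$, with $\nabla L_{ijk}=\kappa_{ij}\kappa_{ki}(o_{ij}-o_{ki})$.
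This vector is nonzero if $i,j,k$ are pairwise linked.
Otherwise the three spheres would be concentric, and both the three numbers $\kappa$ and their reciprocals would add up to zero,
which is impossible.
A junction $J_{ijk}$ lies on the $(n-2)$-sphere $\{g_{ij}=L_{ijk}=0\}$, whose radius we denote by $\rho_{ijk}>0$.

Assign to each face a vector $z_{ij}=z_{ji}\in\R^n$, and consider the linear system
\begin{align}
(z_{ij}-z_{ik})\cdot\nabla L_{ijk}&=0\quad\text{for all good triples},\label{R1}\\
z_{ij}\cdot X_{ij}+z_{jk}\cdot X_{jk}+z_{ki}\cdot X_{ki}&=0\quad\text{on all junctions } J_{ijk}.\label{R2}
\end{align}
Each Killing field $Z$ gives the solution $z_{ij}=Z(o_{ij})$, for which $z_{ij}\cdot X_{ij}=Z\cdot X_{ij}$.
We call a Plateau family {\em rigid} if the $p_i$ are distinct, the centers $o_{ij}$ of its faces span $\R^n$ affinely,
and \eqref{R1}--\eqref{R2} has no other solutions.
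Since $\nabla L_{ijk}$ and the values of $X_{ij}$ on $J_{ijk}$ span $\R^n$, every solution satisfies
\begin{equation}\label{rule}
J_{ijk}\neq\emptyset,\quad z_{ik}=z_{jk}=0\quad\Longrightarrow\quad z_{ij}=0 .
\end{equation}

\section{Hollow equilibria}
We now construct rigid families with a disconnected cell.

\begin{proposition}\label{pro:examples}
Let $n,m,N$ be as in Theorem~\ref{main}. There are two rigid Plateau families with $N+1$ labels such that
$\Omega_0$ has $m+1$ components, while the other cells and the cluster $\Omega$ are connected.
The cell $\Omega_0$ is the exterior for the first family, and it is a bubble for the second.
\end{proposition}
\begin{proof}
{\bf (a)} We start from finitely many balls $B(c_i,r_i)$, $i\ne0$, and set
$$
\varphi_i(x)=(|x-c_i|^2-r_i^2)/(2r_i).
$$
Then $\Omega_0$ is the complement of the union of the closed balls, and only $0$ is active at $\infty$.
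The label $0$ is linked to all others, and $i,j\neq0$ are linked if and only if
\begin{equation}\label{link}
|c_i-c_j|^2=r_i^2+r_j^2-r_ir_j .
\end{equation}
Among balls of equal radius, only those with the nearest center can be active.

If this is a Plateau family and only two radii occur, then $\Omega_i$ is connected for $i\ne0$.
For the smaller radius, $\Omega_i$ is an intersection of balls and half-spaces.
For the larger radius we use $|\nabla\varphi_i|^2=1+2p_i\varphi_i$.
It gives $X_{i0}\cdot\nabla\varphi_i=1$ on $F_{i0}$, and
$X_{ij}\cdot\nabla\varphi_i=\frac12+\kappa_{ij}\varphi_i\ge\frac12$ on $F_{ij}$ for $j\neq0$.
So one cannot leave $\Omega_i$ by moving towards $c_i$, and $\Omega_i$ is star-shaped.

We associate with the family a framework with joints $c_i$ and with a bar $ij$ whenever $0,i,j$ is a good triple.
Recall that a framework is infinitesimally rigid if all velocities $z_i$ with $(z_i-z_j)\cdot(c_i-c_j)=0$ on the bars
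are the values of a Killing field.

\step{b} {\em The ring.} Let $n=2$ and $\varrho=1/(2\sin(\pi/7))=1.152\ldots$, and let $s=3.996\ldots$ be the larger root of
$$
\varrho^2\big(1+s^2-2s\cos(\pi/7)\big)=1+s^2-s .
$$
We take seven inner disks of radius $1$, with centers at distance $\varrho$ from the origin and at the angles $2l\pi/7$.
We add seven outer disks of radius $s$, with centers at distance $s\varrho$ and at the angles $(2l+1)\pi/7$.
Below, $a,a'$ denote inner disks and $b,b'$ outer disks which are neighbors in angle.
By \eqref{link} the pairs $aa'$, $bb'$, $ab$ are linked.
At the origin only $0$ is active. Elsewhere, a disk can be active only if it is nearest in angle among the disks of its kind.
Hence we have a Plateau family.

On a ray from the origin, the nearest inner disk covers an interval $(t_1,t_3)$ and the nearest outer disk an interval $(t_2,t_4)$, where
$$
0.15<t_1<0.18,\quad 0.6<t_2<0.7,\quad 1.9<t_3<2.2,\quad 7.6<t_4 .
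$$
Thus $\Omega_0$ has two components, and $\varphi_a=\varphi_b<0$ at some point between $t_2$ and $t_3$.
On the rays through the centers we find the corners $0aa'$, $aa'b$, $abb'$ and $0bb'$.
Those of type $0bb'$ lie on the unbounded component of $\Omega_0$.

The triples $0ab$ are good as well. Indeed, on a ray strictly between $c_a$ and $c_b$ there is a point $x$ between $t_2$ and $t_3$ with
$|x-c_a|^2-1=|x-c_b|^2-s^2=:-y^2<0$, and exactly $0,a,b$ are active at $(x,y)$.
The framework is therefore a closed strip of nondegenerate triangles, and so it is infinitesimally rigid.

\step{c} {\em The shell.} Let $n=3$. Take a regular dodecahedron of edge length $1$ centered at the origin.
Its inradius is $h=1.1135\ldots$, and its pentagons have circumradius $\sqrt{1-\zeta^2}$, where
$\zeta^2=(5-\sqrt5)/10$ and $\zeta=0.5257\ldots$. Let $s=0.3911\ldots$ be the smaller root of
$$
\tfrac34s^2-s+\zeta^2=0 .
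$$
We place a large ball of radius $1$ at each of the $20$ vertices $v$.
On the axis of each pentagon we place two small balls of radius $s$, at the distances $h\pm s/2$ from the origin, and denote them by $\pm$.
By \eqref{link}, adjacent vertices $v,v'$ are linked, and the two small balls of a pentagon are linked to each other and to its five vertices.

We check the Plateau condition. At the origin only $0$ is active.
For $x\ne0$, the vertices nearest to $x$ maximize $x\cdot v$. They form a vertex or an edge of the dodecahedron,
unless $x$ lies on the ray through the center of a pentagon.
On that ray, at distance $h+\xi$ from the origin, we have
$$
\varphi_v=\tfrac12(\xi^2-\zeta^2),\qquad \varphi_\pm=\big((\xi\mp s/2)^2-s^2\big)/(2s).
$$
For $|\xi|>\zeta$ we have $\varphi_v>0$.
The convex function $\varphi_\pm-\varphi_v$ is negative at $\xi=0$, since $3s/4>0.29>\zeta^2$,
and at $\xi=\pm\zeta$, since $3s/2>0.58>\zeta$.
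So no large ball is active on the ray.

The axis of a pentagon makes an angle $\arcsin\zeta>\pi/6$ with the side planes of the cone over the pentagon, and $(h-s/2)/2>s$.
Hence the two closed small balls lie in the open cone.
The side planes are planes of symmetry of the dodecahedron, so the vertices nearest to a point of the open cone belong to the pentagon.
It follows that simultaneously active labels are always linked.

For a unit vector $\omega$, the nearest vertex satisfies $\omega\cdot v\ge h$, so that $2\varphi_v(t\omega)\le(t-h)^2-\zeta^2$.
The open large balls therefore cover the shell $\big||x|-h\big|<\zeta$.
If a ray from the origin meets a closed ball, then it does so at the distance $(|c_i|^2-r_i^2)^{1/2}$.
These distances are $0.83\ldots$, $0.98\ldots$ and $1.24\ldots$, and they belong to the shell.
Hence each ray meets the union of the closed balls in an interval, and $\Omega_0$ has exactly two components.

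Next we locate junctions. Follow the sphere $\varphi_\pm=0$ from its pole $\xi=\pm3s/2$ to the plane of the pentagon,
along the meridian which points to the midpoint of an edge $vv'$.
There $v,v'$ are the nearest vertices, and $\varphi_v=\varphi_{v'}$ passes from a positive to a negative value.
This gives a corner with the labels $0,\pm,v,v'$.
It lies on the unbounded component of $\Omega_0$ for $+$, and on the bounded one for $-$.
Moving from the center of the pentagon towards $v$, we likewise reach a point where $+,-,v$ are active.

The framework thus contains the edges of twelve convex pentagonal bipyramids.
Each of them is infinitesimally rigid, by Dehn's theorem on convex polyhedra with triangular faces~\cite{Deh16}.
The Killing fields of two adjacent bipyramids differ by a rotation about the common edge.
The three differences around a vertex add up to zero, and the three edges are linearly independent. So the differences vanish,
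and the whole framework is infinitesimally rigid.

\step{d} {\em Several chambers.} Consider two Plateau families, each with a chosen corner at which $0$ is active.
Send the corner to $\infty$. The $n+1$ active functions become affine, and after a translation they are linear.
Their gradients form a regular unit simplex with a vertex at $0$.
After an orthogonal map these linear functions are the same for both families, and we identify the corresponding labels.
Now invert the first family, which leaves the linear functions unchanged and moves its corner to the origin.

After suitable dilations, only the common labels are active for $|(x,y)|\le2$ in the first family, and for $|(x,y)|\ge1$ in the second.
We may also assume that each good triple of either family is realized at a point outside the respective set.
The union of the families has the active sets of the first family for $|(x,y)|\ge1$, and those of the second for $|(x,y)|\le2$.
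It is therefore a Plateau family. No new faces arise, and all faces, good triples and junctions persist,
except possibly the junction at the chosen corner if $n=2$.
For each common label, the two components which touched the corners merge into one,
since they agree with the same convex cone in $1<|x|<2$. All other components are unchanged.

In this way we join $m$ copies of the ring or of the shell, always using corners on what was the unbounded component of $\Omega_0$.
The result has $N+1$ labels, $\Omega_0$ has $m+1$ components, and the other cells are connected.

\step{e} Finally we invert about a point $x_*$, which is sent to $\infty$.
The new coefficients $p_i=2\varphi_i(x_*)$ are distinct for almost every $x_*$.
Each copy of the ring or shell has now undergone a M\"obius transformation which sends some point $\bar x$ to $\infty$.
Up to a similarity, its new centers are
$$
o_{i0}=(c_i-\bar x)/(|c_i-\bar x|^2-r_i^2).
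$$
These are rational in $\bar x$. As $\bar x\to\infty$ along a ray, they converge after translation and rescaling to a mirror image of $(c_i)$.
Infinitesimal rigidity and affine independence are conditions of maximal rank.
Hence, for almost every $x_*$, the framework of each copy is infinitesimally rigid with the joints $o_{i0}$,
and its affinely independent sets of joints remain so.
Copies are joined along $n$ independent joints, so the union of the frameworks is infinitesimally rigid.

Let $(z_{ij})$ solve \eqref{R1}--\eqref{R2}. For a bar $ij$, equation \eqref{R1} reads $(z_{i0}-z_{j0})\cdot(o_{i0}-o_{j0})=0$.
Subtracting a Killing field, we may assume $z_{i0}=0$ for all $i$.
If $n=3$, then \eqref{rule} gives first $z_{vv'}=z_{v\pm}=0$ and then $z_{+-}=0$.
If $n=2$, then \eqref{rule} gives $z_{aa'}=0$. By \eqref{R1}, the vector $z_{ab}$ is orthogonal to $o_{a0}-o_{b0}$ and to
$$
\nabla L_{aa'b}=\kappa_{aa'}p_b(o_{a0}-o_{b0})+\kappa_{ba}p_{a'}(o_{a0}-o_{a'0}).
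$$
So $z_{ab}=0$, and \eqref{rule} at $abb'$ gives $z_{bb'}=0$. Thus the family is rigid.

The exterior is the cell which contained $x_*$. We choose $x_*$ once in $\Omega_0$ and once in another cell.
The graph of bars remains connected when one joint is removed, and each component of $\Omega_0$ touches at least two other cells.
So both clusters are connected.
\end{proof}

\section{Stability of equilibria}
In this section we fix a Plateau family with distinct $p_i$.
Let $\cH$ be the closure, in the product of the spaces $H^1(F_{ij})$, of all $f=(f_{ij})$ of the form
$f_{ij}=u_i-u_j$ with $u_i\in C^\infty(\R^n)$. Its norm is denoted by $\|f\|$.
By mollification and weak closedness, $\cH$ also contains such $f$ with Lipschitz $u_i$. We set
$$
{\sf v}_i(f)=\sum_j\int_{F_{ij}}f_{ij},\qquad \cH_0=\{f\in\cH:\ {\sf v}_i(f)=0\text{ for all }i\},
$$
and we define
\begin{equation}\label{Q}
Q(f)=\sum_{\rm faces}\Big(\int_{F_{ij}}\big(|\nabla f_{ij}|^2-(n-1)\kappa_{ij}^2f_{ij}^2\big)
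+\sum_k\int_{J_{ijk}}q_{ij,k}f_{ij}^2\Big),
\end{equation}
where $q_{ij,k}=-X_{ij}\cdot\nabla L_{ijk}/(\rho_{ijk}|\nabla L_{ijk}|)$.
Proposition~\ref{pro:expansion} will show that $Q$ is the second variation.

We use the quantitative Wulff inequality of Figalli, Maggi and Pratelli~\cite{FMP10}.
If $K$ is a convex body with support function $h_K$, and if $A$ has finite perimeter and $|A|=r^n|K|>0$, then
\begin{equation}\label{wulff}
\int_{\partial^*A}h_K(\nu)\ge n|K|^{1/n}|A|^{1-1/n}\Big(1+c_n\min_z\frac{|A\triangle(z+rK)|^2}{|A|^2}\Big),
\end{equation}
where $c_n>0$ depends only on $n$.

\begin{proposition}\label{pro:stable}
The form $Q$ is nonnegative on $\cH_0$. If the family is rigid and $f\in\cH_0$ satisfies $Q(f)=0$,
then $f_{ij}=Z\cdot X_{ij}$ for a Killing field $Z$.
\end{proposition}
\begin{proof}
{\bf (a)} We first linearize \eqref{wulff} at a truncated ball
$$
K=\{x:\ |x|\le R,\ \ x\cdot\sn_k\le h_k\text{ for all }k\},\qquad |\sn_k|=1 .
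$$
Assume that each of the linear constraints is attained, and that at each boundary point the attained constraints have independent gradients.
Let $F$ be the spherical part of $\partial K$, which may be empty. Let $D_k$ be the facets, $J_k=F\cap D_k$, and $\rho_k^2=R^2-h_k^2$.
Given a smooth function $\eta$ on the sphere and numbers $\alpha_k$, define $K(t)$ by replacing $R$ by $R+t\eta(Rx/|x|)$ and $h_k$ by $h_k+t\alpha_k$.
Set $V(t)=|K(t)|$, and suppose that
\begin{equation}\label{V1}
V'(0)=\int_F\eta+\sum_k\alpha_k|D_k|=0 .
\end{equation}
Then $V'(t)=\int_{U(t)}\eta\,(R+t\eta)^{n-1}d\omega+\sum_k\alpha_k|D_k(t)|$, where $U(t)$ is the radial projection of $F(t)$ to the unit sphere.
A point of $J_k$ moves with a velocity $v$ such that $v\cdot x/R=\eta$ and $v\cdot\sn_k=\alpha_k$.
Its components along the outer conormals of $F$ and of $D_k$ are $(R\alpha_k-h_k\eta)/\rho_k$ and $(R\eta-h_k\alpha_k)/\rho_k$. Therefore
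\begin{equation}\label{V2}
\begin{aligned}
V''(0)=\frac{n-1}R\int_F\eta^2&+\sum_k\int_{J_k}\frac{2R\alpha_k\eta-h_k\eta^2-h_k\alpha_k^2}{\rho_k}\\
&+\sum_k\sum_{l\ne k}\alpha_k\,|D_k\cap D_l|\;v^{kl}\cdot\mu^{kl}.
\end{aligned}
\end{equation}
Here $\mu^{kl}$ is the outer conormal of $D_k$ along $D_k\cap D_l$, and $v^{kl}$ is any vector with
$v^{kl}\cdot\sn_k=\alpha_k$ and $v^{kl}\cdot\sn_l=\alpha_l$.

For $A=K(t)$, the left side of \eqref{wulff} is at most $W(t)=R|F(t)|+\sum_kh_k|D_k(t)|$. The divergence theorem gives
\begin{align*}
W(t)-nV(t)&=\int_{F(t)}(R-x\cdot\nu)-t\sum_k\alpha_k|D_k(t)|\\
&=-tV'(t)+\frac{t^2R}2\int_F|\nabla\eta|^2+o(t^2).
\end{align*}
By \eqref{V1} we have $r=1+O(t^2)$ and $nV(0)^{1/n}V(t)^{1-1/n}=nV(t)-\frac12t^2V''(0)+o(t^2)$.
The optimal translation in \eqref{wulff} is $O(t)$. Dividing by $t^2$ and letting $t\to0$ along a subsequence, we find $z\in\R^n$ with
\begin{equation}\label{linwulff}
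R\int_F|\nabla\eta|^2-V''(0)\ge\frac{c_n}{|K|}\Big(\int_F\Big|\eta-\frac{z\cdot x}R\Big|+\sum_k|D_k|\,|\alpha_k-z\cdot\sn_k|\Big)^2 .
\end{equation}

\step{b} Next we attach such bodies to the family, by the lifting familiar from power diagrams~\cite{Aur87}.
With $x_{n+1}=(|x|^2+y^2)/2$, the function $\varphi_i(x,y)$ becomes the affine function
$A_i=p_ix_{n+1}-e_i\cdot x+\gamma_i$ on the convex set $C=\{x_{n+1}\ge|x|^2/2\}$.

We perturb the constants $\gamma_i$ slightly, in such a way that functions $A_i$ which agree at some point always have affinely independent gradients.
This holds for almost every perturbation.
By transversality the faces and junctions vary smoothly and no new ones appear. On the faces, $\sigma_{ij}>0$ is close to $1$.
Until step (e), all objects refer to the perturbed family.

Let $K_{ij}$ and $D_{ijk}$ be the projections to $\R^n$ of the subsets of $C$ where $i,j$, respectively $i,j,k$, are active.
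For $p_i>p_j$, \eqref{L} shows that
$$
K_{ij}=\{g_{ij}\le0\}\cap\{L_{ijk}\ge0\text{ for all }k\}.
$$
If $K_{ij}\ne\emptyset$, this is a body as in (a), with center $o_{ij}$ and radius $R=\sigma_{ij}/\kappa_{ij}$.
Its spherical part is $F_{ij}$. Its facets are the nonempty sets $D_{ijk}$, with $\sn_k=-\nabla L_{ijk}/|\nabla L_{ijk}|$.
Each such $D_{ijk}$ is a facet of all three bodies $K_{ij},K_{jk},K_{ki}$.

\step{c} Let $f_{ij}=u_i-u_j$ with smooth $u_i$ belong to $\cH_0$ for the original family.
Put $M_{ij}=\int_{F_{ij}}f_{ij}/\sigma_{ij}$, and $M_{ij}=0$ if there is no face.
The adjacency graph of the cells is connected. Hence we can achieve $\sum_jM_{ij}=0$ for all $i$ by adding constants to the $u_i$,
and these constants tend to zero with the perturbation.

The closed convex sets $\{i\text{ is active}\}$ cover $C$. By the nerve theorem~\cite{Bjo95} their nerve has the homotopy type of $C$, so it is contractible.
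For an alternating function $\tau$ on its edges, let $\lambda_{ijk}=\tau_{ij}+\tau_{jk}+\tau_{ki}$ on its triangles. Consider the system
\begin{equation}\label{lambda}
\sum_k\frac{|D_{ijk}|}{|\nabla L_{ijk}|}\,\lambda_{ijk}=M_{ij}\quad\text{for all edges }ij
\end{equation}
for the unknown $\tau$. Its matrix is symmetric, with the quadratic form $\sum\lambda_{ijk}^2|D_{ijk}|/|\nabla L_{ijk}|$.
The kernel consists of the cocycles, and these are of the form $\tau_{ij}=t_i-t_j$.
Since $M$ is orthogonal to them, \eqref{lambda} has a solution. For $p_i>p_j$ we choose
$$
\eta=f_{ij}/\sigma_{ij},\qquad \alpha_k=-\lambda_{ijk}/|\nabla L_{ijk}|
$$
in $K_{ij}$. Then \eqref{lambda} is precisely \eqref{V1}.

\step{d} We multiply \eqref{linwulff} for $K_{ij}$ by $\kappa_{ij}$ and sum over all edges with $p_i>p_j$.
We claim that all terms of \eqref{V2} which contain $\alpha$ cancel. On $J_{ijk}$ we have
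$$
\kappa_{ij}R\alpha_k\eta=-\frac{\lambda_{ijk}f_{ij}}{|\nabla L_{ijk}|},\qquad
\kappa_{ij}h_k\alpha_k^2=-\frac{\lambda_{ijk}^2\,X_{ij}\cdot\nabla L_{ijk}}{|\nabla L_{ijk}|^3}.
$$
The right sides are unchanged when $i$ and $j$ are exchanged, so we may sum them over the cyclic pairs $ij,jk,ki$.
The sums vanish, because the cyclic sums of $f_{ij}$ and of $X_{ij}$ do.

The last term of \eqref{V2} comes from the tetrahedra $ijkl$ of the nerve.
On such a tetrahedron the four gradients $\xi_i=\nabla A_i\in\R^{n+1}$ are affinely independent.
Hence there is a skew-symmetric matrix $B$ such that
$$
\lambda_{ijk}=(\xi_k-\xi_i)\cdot B(\xi_i-\xi_j)=\xi_i\cdot B\xi_j+\xi_j\cdot B\xi_k+\xi_k\cdot B\xi_i
$$
on the three triangles containing one given vertex. Both sides are cocycles, so the identity holds on the fourth triangle as well.
Let $v_{ij}$ be the projection of $B(\xi_i-\xi_j)/\kappa_{ij}$ to $\R^n$.
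Differentiating $L_{ijk}=\kappa_{ij}(A_k-A_i)-\kappa_{ki}(A_i-A_j)$ along $B(\xi_i-\xi_j)$, we get $v_{ij}\cdot\nabla L_{ijk}=\lambda_{ijk}$,
and the same with $l$ in place of $k$. So we may take $v^{kl}=v_{ij}$ in $K_{ij}$.
The facet $D_{ijk}$, its ridge $D_{ijk}\cap D_{ijl}$, and the conormal $\mu$ along this ridge are common to $K_{ij},K_{jk},K_{ki}$.
Their total contribution is thus a multiple of
$$
\lambda_{ijk}\,(\kappa_{ij}v_{ij}+\kappa_{jk}v_{jk}+\kappa_{ki}v_{ki})\cdot\mu=0 .
$$
This proves the claim. The left sides of \eqref{linwulff} therefore add up to
\begin{equation}\label{Qpert}
\sum_{\rm faces}\sigma_{ij}\Big(\int_{F_{ij}}\Big(|\nabla\eta|^2-\frac{n-1}{R^2}\eta^2\Big)+\sum_k\int_{J_{ijk}}\frac{h_k}{R\rho_k}\eta^2\Big).
\end{equation}

\step{e} Let the perturbation tend to zero. Then \eqref{Qpert} converges to $Q(f)$.
On the right side of \eqref{linwulff} we keep only the bodies with $F_{ij}\neq\emptyset$, whose volumes stay bounded,
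and only the facets of good triples of the original family, whose measures stay bounded below.
Writing $z_{ij}$ for the vector $z$ of $K_{ij}$, we control $f_{ij}-z_{ij}\cdot X_{ij}$ in $L_1(F_{ij})$,
and $z_{ij}\cdot\nabla L_{ijk}-\lambda_{ijk}$ for good triples. In particular the $z_{ij}$ stay bounded. In the limit we obtain
$$
Q(f)\ge c\min_z\Big(\sum_{\rm faces}\int_{F_{ij}}|f_{ij}-z_{ij}\cdot X_{ij}|+\sum_{\rm good}|(z_{ij}-z_{ik})\cdot\nabla L_{ijk}|\Big)^2
$$
for the original family, with $c>0$ independent of $f$. By density this holds on $\cH_0$.
If $Q(f)=0$, then $f_{ij}=z_{ij}\cdot X_{ij}$, where $z$ satisfies \eqref{R1}.
It satisfies \eqref{R2} since $f\in\cH$, and rigidity completes the proof.
\end{proof}

\section{Local minimality}
From now on the family is rigid. We wish to be free to count components of a cell as separate bubbles.
So let $U$ be a cluster in which each bubble, and also the exterior, is a union of components of a single cell $\Omega_i$.
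We call $i$ the type of this bubble, or of the exterior. The simplest choice is $U=\Omega$.
For a cluster $E$ with the same labels as $U$, let $E^{(i)}$ be the union of its parts of type $i$. We define
$$
\cG(E)=P(E)-\sum_i\pi_i|E^{(i)}|,\qquad \cF(E)=\cG(E)+\sum_i\big||E^{(i)}|-|\Omega_i|\big|,
$$
where the sums run over the bounded cells.

We call $E$ an {\em $\varepsilon$-deformation} of $U$ if there is a homeomorphism $\Phi$ from $\Sigma$ onto the boundary of $E$
which is $\varepsilon$-close to the identity in $C^1$ on each face, and which maps each oriented interface of $U$ to the corresponding one of $E$.
A cluster $E$ is {\em $(\Lambda,r_0)$-minimizing} if $P(E)\le P(E')+\Lambda\sd(E,E')$ whenever $E'$ differs from $E$ only within a ball of radius $r_0$.
We need the following part of the improved convergence theorems \cite[Theorem~1.5]{CLM16} for $n=2$ and \cite[Theorem~1.3]{LeMa17} for $n=3$.
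\begin{itemize}
\item[(IC)] Let $U$ be a bounded $(\Lambda,r_0)$-minimizing cluster whose faces are of class $C^{2,1}$ up to the boundary.
If $E^\ell$ are $(\Lambda,r_0)$-minimizing and $\sd(E^\ell,U)\to0$, then for large $\ell$ the clusters $E^\ell$ are $\varepsilon_\ell$-deformations of $U$, with $\varepsilon_\ell\to0$.
\end{itemize}
The cited theorems provide the maps $\Phi$. Labels and orientations match because of the $L_1$-convergence.

\begin{proposition}\label{pro:calibration}
There is $C>0$ such that $P(U)\le P(E)+C\,\sd(E,U)$ for all $E$.
\end{proposition}
\begin{proof}
We use a variant of the paired calibrations of \cite{LaMo94}. Fix $\bar x\in\Sigma$.
For the labels $i$ active at $\bar x$, let $\xi_i$ be $\nabla\varphi_i$ minus the mean of the gradients of these labels,
and let $\delta_i=\varphi_i-\min_j\varphi_j\ge0$.
At $\bar x$ we have $X_{ij}\cdot\xi_i=1/2$ and $|\xi_i|^2<1/2$. For $Y_i=(1-M\delta_i)\xi_i$ we find
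$$
|Y_i-Y_j|^2=1+2\kappa_{ij}(\delta_i-\delta_j)-2MX_{ij}\cdot(\delta_i\xi_i-\delta_j\xi_j)+M^2|\delta_i\xi_i-\delta_j\xi_j|^2 .
$$
If $M$ is large, this is at most $1$ in a small neighborhood of $\bar x$. Moreover, $Y_i-Y_j=X_{ij}$ on $F_{ij}$.
We assign $Y_i$ to the part of $U$ of type $i$ which touches $\bar x$, and $0$ to all other parts.

A partition of unity now yields compactly supported Lipschitz fields $Y_\alpha$, one for each bubble and one for the exterior.
They satisfy $|Y_\alpha-Y_\beta|\le1$ everywhere, and $Y_\alpha-Y_\beta$ is the outer normal of $U_\alpha$ on its interface with $U_\beta$.
Hence $\sum_\alpha\int_{E_\alpha}{\rm div}\,Y_\alpha\le P(E)$, with equality for $E=U$.
\end{proof}

In particular, (IC) applies to $U$. The next result measures a deformation by the functions $g_{ij}$,
so that no estimate of the tangential part of $\Phi$ in terms of its normal part is needed.

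\begin{proposition}\label{pro:expansion}
Let $E$ be an $\varepsilon$-deformation of $U$ with $\varepsilon$ small, and let $f_{ij}=g_{ij}\circ\Phi$ on $F_{ij}$.
Then $f\in\cH$, $\sd(E,U)\le C\|f\|$, and
\begin{align}
|E^{(i)}|-|\Omega_i|&={\sf v}_i(f)+O(\varepsilon)\|f\|\quad\text{for bounded }\Omega_i,\label{expV}\\
\cG(E)-\cG(U)&=\tfrac12Q(f)+O(\varepsilon)\|f\|^2.\label{expG}
\end{align}
\end{proposition}
\begin{proof}
{\bf (a)} We have $f_{ij}=u_i-u_j$, where $u_i$ is a Lipschitz extension of $\varphi_i\circ\Phi$. Thus $f\in\cH$. Also $f=O(\varepsilon)$ in $C^1$.

Cover $\Sigma$ by small charts in which the differences of the active functions are linear,
and patch the flat connections of these charts by a partition of unity.
For the resulting connection, $g_{ij}$ has zero Hessian near $F_{ij}$.
Let $H(x,t)$, $0\le t\le1$, be the short geodesic from $x\in\Sigma$ to $\Phi(x)$.
Then $|\partial_tH|\le C|\Phi(x)-x|$, the maps $H(\cdot,t)$ are $C\varepsilon$-close to the identity in $C^1$, and
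$$
g_{ij}(H(x,t))=tf_{ij}(x),\quad x\in F_{ij}.
$$
So the components of $\partial_tH$ and $\nabla_xH$ along $X_{ij}/|X_{ij}|$ are $f_{ij}/|X_{ij}|$ and $t\nabla f_{ij}/|X_{ij}|$.
Expanding along this row, we see that the Jacobian of $H$ on $F_{ij}\times[0,1]$ equals $f_{ij}+O(\varepsilon)(|f_{ij}|+|\nabla f_{ij}|)$.
The function $\chi_{E_\alpha}-\chi_{U_\alpha}$ is the degree of $H$ on $\partial U_\alpha\times[0,1]$.
This gives \eqref{expV} and the bound for $\sd(E,U)$.

\step{b} Let $F'_{ij}=\Phi(F_{ij})$, with unit normal $\nu$ pointing out of $E^{(i)}$.
Since $\Delta\varphi_i=np_i$, the divergence theorem and \eqref{pressure} yield
$$
\cG(E)=\sum_{\rm faces}\int_{F'_{ij}}\Big(1-\frac{n-1}nX_{ij}\cdot\nu\Big).
$$
The field $W_{ij}=X_{ij}/|X_{ij}|^n$ is divergence free near $F_{ij}$.
With $r=|X_{ij}|$ and $\cos\theta=X_{ij}\cdot\nu/r$, the integrand equals
$$
(1-\cos\theta)+\Big(1-\frac{(n-1)r+r^{1-n}}n\Big)\cos\theta+\frac1nW_{ij}\cdot\nu .
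$$
Here $r^2=1+2\kappa_{ij}g_{ij}$, and $r\sin\theta$ is the length of the tangential gradient of $g_{ij}$ on $F'_{ij}$.
The second bracket is $-\frac{n-1}2(r-1)^2+O(|r-1|^3)$.
Hence the first two terms integrate to
$$
\frac12\int_{F_{ij}}\big(|\nabla f_{ij}|^2-(n-1)\kappa_{ij}^2f_{ij}^2\big)+O(\varepsilon)\|f\|^2 .
$$

\step{c} By Stokes' theorem, $\int_{F'_{ij}}W_{ij}\cdot\nu-\int_{F_{ij}}W_{ij}\cdot\nu$ is the flux of $W_{ij}$ through the strips $H(J_{ijk}\times[0,1])$.
The three faces $ij,jk,ki$ induce the same orientation on $J=J_{ijk}$.
So we have to compute the flux of $W=W_{ij}+W_{jk}+W_{ki}$ through one strip.
In the rest of the proof, $\sum$ denotes the sum over these three pairs.

For $n=3$, the field $W$ is invariant under rotations about the axis of the circle containing $J$, and it is tangent to the meridian planes.
Let $w$ be the position in the meridian plane relative to this circle, and let $\vartheta$ be $\rho_{ijk}$ times the differential of the angle of rotation.
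Since ${\rm div}\,W=0$, the flux form of $W$ is $d(\psi(w)\vartheta)$, with a stream function $\psi$ such that $\psi(0)=0$.
For $n=2$ the same holds with $\vartheta=1$, where $w$ is the position relative to the junction point.
The flux through the strip is therefore $\int_J\Phi^*(\psi\vartheta)$, plus, for $n=3$,
integrals of $\psi\vartheta$ along the paths $H(\bar x,\cdot)$ of the corners $\bar x$.

To find $\psi$, we evaluate $X_{ij}$ and the outer conormal $\mu_{ij}$ of $F_{ij}$ at $w=0$.
One and the same rotation $\mathsf R$ by a right angle maps $X_{ij}$ to $\mu_{ij}$ for all three pairs.
From $\sum X_{ij}\equiv0$ and $|X_{ij}|^2=1+2\kappa_{ij}g_{ij}$ we get $W(w)=-n\sum\kappa_{ij}(X_{ij}\cdot w)X_{ij}+O(|w|^2)$. Hence
$$
\psi(w)=\int_0^1w\cdot\mathsf RW(tw)\,dt+O(|w|^3)=-\frac n2\sum\kappa_{ij}(X_{ij}\cdot w)(\mu_{ij}\cdot w)+O(|w|^3).
$$
The sign is fixed by the fact that a face gains flux when it is extended along $\mu_{ij}$.
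Decomposing $\nabla L_{ijk}$ in the orthonormal basis $X_{ij},\mu_{ij}$, we obtain
$$
-\kappa_{ij}\mu_{ij}=q_{ij,k}X_{ij}+\nabla L_{ijk}/(\rho_{ijk}|\nabla L_{ijk}|).
$$
The last vector is common to the three pairs, so it drops out of the sum.
At the points of $\Phi(J)$ we have $f_{ij}=X_{ij}\cdot w+O(|w|^2)$ and $|w|\le C\sum|f_{ij}|$. By the trace inequality,
$$
\frac1n\int_J\Phi^*(\psi\vartheta)=\frac12\sum\int_Jq_{ij,k}f_{ij}^2+O(\varepsilon)\|f\|^2 .
$$

A corner $\bar x$ contributes $O(|\Phi(\bar x)-\bar x|^3)$.
The normals of the faces at $\bar x$ span $\R^3$, so $|\Phi(\bar x)-\bar x|\le C|f_{ij}(\bar x)|$ for one of these faces.
Integrating along an arc $J'$ of its boundary which ends at $\bar x$, we find
$$
|f_{ij}(\bar x)|^3\le C\int_{J'}f_{ij}^2\,(|f_{ij}|+|\nabla f_{ij}|)\le C\varepsilon\|f\|^2 .
$$
This proves \eqref{expG}.
\end{proof}

We can now prove the main result of this section.

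\begin{theorem}\label{thm:local}
Let $U$ be obtained from a rigid Plateau family as above. Then there are $c,\delta>0$ such that
$$
\cF(E)\ge\cF(U)+c\,\bd(E,U)^2\quad\text{whenever}\quad\bd(E,U)\le\delta .
$$
\end{theorem}
\begin{proof}
{\bf (a)} Otherwise there are clusters $\hat E^\ell$ with $0<\delta_\ell:=\bd(\hat E^\ell,U)\to0$ and $\cF(\hat E^\ell)<\cF(U)+\delta_\ell^2/\ell$.
Intersecting all bubbles with a ball does not increase $P$. So we may assume that the bubbles of $\hat E^\ell$ lie in a large ball $B_\ell$.
By Proposition~\ref{pro:calibration} there is $\Lambda_0>0$ with $\cF(E)\ge\cF(U)-\Lambda_0\bd(E,U)$ for all $E$.
Let $E^\ell$ minimize
$$
\cF(E)+3\Lambda_0\,|\bd(E,U)-\delta_\ell|
$$
among clusters in $B_\ell$, and set $d_\ell=\bd(E^\ell,U)$.
Comparison with $\hat E^\ell$ gives $3\Lambda_0|d_\ell-\delta_\ell|\le\Lambda_0d_\ell+\delta_\ell^2/\ell$.
For large $\ell$ it follows that $\delta_\ell/2\le d_\ell\le2\delta_\ell$ and
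\begin{equation}\label{small}
\cF(E^\ell)\le\cF(U)+4d_\ell^2/\ell .
\end{equation}
Apart from $P$, the minimized functional is Lipschitz with respect to $\sd$.
Intersecting a competitor with $B_\ell$ increases neither its perimeter nor its distance to $E^\ell$.
Hence the $E^\ell$ are $(\Lambda,1)$-minimizing with a fixed $\Lambda$.
After rigid motions, (IC) shows that they are $\varepsilon_\ell$-deformations of $U$, given by maps $\Phi_\ell$, with $\varepsilon_\ell\to0$.

\step{b} Let $T_\ell$ minimize $\sum\int_{F_{ij}}(g_{ij}\circ T\circ\Phi_\ell)^2$ over a compact neighborhood of the identity in the group of rigid motions.
Any limit of the $T_\ell$ maps each face into its sphere. It fixes all the centers $o_{ij}$, and so it is the identity.
We may therefore replace $\Phi_\ell$ by $T_\ell\circ\Phi_\ell$. The corresponding functions $f^\ell$ then satisfy
\begin{equation}\label{orth}
\sum_{\rm faces}\int_{F_{ij}}f^\ell_{ij}\;(Z\cdot X_{ij})\circ\Phi_\ell=0\quad\text{for all Killing fields }Z .
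\end{equation}

\step{c} By Proposition~\ref{pro:expansion} and \eqref{small} we have $0<d_\ell\le C\|f^\ell\|\to0$ and
$$
\tfrac12Q(f^\ell)+\sum_i\big||E^{\ell,(i)}|-|\Omega_i|\big|\le o(1)\|f^\ell\|^2 .
$$
A subsequence of $\hat f^\ell=f^\ell/\|f^\ell\|$ converges weakly to some $f\in\cH$, and $\limsup Q(\hat f^\ell)\le0$.
The volume errors are $O(\|f^\ell\|^2)$. So \eqref{expV} and $\sum_{i\in I}{\sf v}_i=0$ imply $f\in\cH_0$.
The embeddings of $H^1(F_{ij})$ into $L_2(F_{ij})$ and $L_2(J_{ijk})$ are compact, whence $Q(f)\le0$.
By Proposition~\ref{pro:stable}, $f$ comes from a Killing field, and \eqref{orth} gives $f=0$.
But then the terms without gradients in $Q(\hat f^\ell)$ and in $\|\hat f^\ell\|^2$ tend to zero.
So $Q(\hat f^\ell)\to1$, a contradiction.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}(a)--(b)}:
Apply Theorem~\ref{thm:local} with $U=\Omega$ to the two families of Proposition~\ref{pro:examples}.
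If $E$ has the same volumes as $\Omega$, then $\cF(E)-\cF(\Omega)=P(E)-P(\Omega)$.
The pressures of the bubbles are positive by \eqref{pressure}.
\hfill$\square$

\section{Negative pressure}
Take the first family of Proposition~\ref{pro:examples}, and let $U$ be obtained from $\Omega$ by counting the $m$ chambers as separate bubbles.
For a cluster $E$ with the same labels, let $V(E)$ be the total volume of these $m$ bubbles.
They have the type of the exterior, so their volumes do not enter $\cF$.
Theorem~\ref{thm:local} says that the chambers resist a change of volume. We now draw some air out of them.

\begin{theorem}\label{thm:pressure}
For each sufficiently small $t>0$ there is a local minimizer $E^t$ with the following properties.
\begin{enumerate}
\item[{\bf (i)}] $E^t$ is an $\varepsilon(t)$-deformation of $U$, where $\varepsilon(t)\to0$ as $t\to0$.
\vspace{1mm}
\item[{\bf (ii)}] The $m$ new bubbles have the pressure $-t$, and the other $N$ bubbles have the same volumes as in $U$.
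\vspace{1mm}
\item[{\bf (iii)}] $V(E^t)<V(U)$ and $P(E^t)>P(U)$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf (a)} Let $c,\delta$ be as in Theorem~\ref{thm:local}, and set $\cF_t=\cF+tV$.
Given a ball $B$ containing the bubbles of $U$, let $E$ minimize $\cF_t$ among the clusters in $B$ with $\bd(E,U)\le\delta$. Then
\begin{equation}\label{tilt}
c\,\bd(E,U)^2\le\cF(E)-\cF(U)\le t\,\big(V(U)-V(E)\big)\le t\,\bd(E,U).
\end{equation}
So $\bd(E,U)\le t/c<\delta/2$ for small $t$, and changes within a small ball respect the constraint.
As in the previous proof, $E$ is $(\Lambda,r_0)$-minimizing, with constants independent of $B$ and $t$.
By (IC), $E$ is congruent to an $\varepsilon(t)$-deformation of $U$, where $\varepsilon(t)\to0$ uniformly in $B$.

In particular, a copy of $E$ fits into a fixed ball, and so the minimum of $\cF_t$ is the same for all large $B$.
Let $E^t$ be a minimizer, positioned as in (i).
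Every cluster with $\bd(\cdot,U)<\delta$ can be approximated by its intersections with large balls.
Hence $E^t$ minimizes $\cF_t$ among all these clusters.
Since $\cF_t-P$ depends only on the volumes, $E^t$ is a local minimizer.

\step{b} The adjacency graph of $U$ is connected. So for each bubble $\alpha$ there is a smooth, compactly supported field $Z_\alpha$
whose flow changes $|U_\alpha|$ at rate $1$ and the other volumes at rate $0$.
By (i), suitable linear combinations $Z^t_\alpha\to Z_\alpha$ have the same property for $E^t$.
The pressure $\pi^t_\alpha$ is the first variation of $P(E^t)$ along $Z^t_\alpha$. Hence it converges to the pressure $\pi_\alpha$ of $U_\alpha$.

If $\alpha$ is one of the new bubbles, the first variation of $\cF_t$ along $Z^t_\alpha$ is $\pi^t_\alpha+t$, and it must vanish.
If $\alpha$ is any other bubble and $|E^t_\alpha|\ne|U_\alpha|$, the first variation is $\pi^t_\alpha-\pi_\alpha\pm1$.
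This is nonzero for small $t$, so that $|E^t_\alpha|=|U_\alpha|$. We have proved (ii).

The new bubbles of $U$ have pressure $0$, so $E^t$ is not congruent to $U$.
Moreover, $\cF(E^t)-\cF(U)=P(E^t)-P(U)$ by (ii). Thus (iii) follows from \eqref{tilt}.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{main}(c)}:
The boundary of $E^t$ is homeomorphic to $\Sigma$. By Alexander duality its complement has $N+m+1$ components,
one for each bubble and one for the exterior. The adjacencies are those of $U$, so $E^t$ is connected.
Now apply Theorem~\ref{thm:pressure}.
\hfill$\square$

\bigskip
\noindent
In physical terms, the ring and the shell carry a small excess of outside pressure, which a single necklace cannot do.
Near these clusters it takes more film to enclose less air.
Consequently, a general proof that minimizers have connected bubbles, no empty chambers, or positive pressures
has to use competitors which are not small perturbations.

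\end{document}
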